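\documentclass[prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Can leptons in the proton explain the 146~GeV $e\mu$ excess?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that existing $e^+e^-\to\mu^+\mu^-$ data rule out electron-muon fusion as the origin of the CMS $e\mu$ excess at 146~GeV in a broad class of models. Combining LEP and TRISTAN results, we derive sum rules for the $e\mu$ couplings of any number of neutral spin-0 and spin-1 bosons with masses of at least 125~GeV. They hold for arbitrary chiralities, phases and branching ratios, and cannot be evaded by cancellations among these bosons. For the leptophilic two-Higgs-doublet model they give $|Y_{e\mu}|<0.14$, compared with the limit of 0.7--0.8 in current use. The proposed window $Y_{e\mu}\sim0.55$--$0.81$ is excluded by more than $5\sigma$, and it remains excluded at $2\sigma$ if arbitrary current-current contact interactions are added. Without such additions, lepton fusion supplies at most 4--10\% of the reported signal.
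\end{abstract}

\maketitle

\section{Introduction}

A resonance decaying into an electron and a muon would be an unambiguous sign of physics beyond the Standard Model (SM). A CMS search for this form of lepton flavor violation found an excess near 146~GeV, with a local (global) significance of $3.8\sigma$ ($2.8\sigma$) and a cross section of $3.89^{+1.25}_{-1.13}$~fb~\cite{CMS}. Most interpretations produce the new state through couplings to quarks or gluons, or through Higgs mixing~\cite{Primulando,Koivunen,Liu,Gao}. Afik, Dev and Thapa~\cite{ADT} proposed a more economical mechanism, in which the state is made from the electrons and muons inside the proton~\cite{LUXlep}. Their leptophilic two-Higgs-doublet model (2HDM) needs $Y_{e\mu}\sim0.55$--$0.81$. It avoids the limit on muonium-antimuonium conversion~\cite{MACS} through a cancellation between a scalar and a pseudoscalar. Lepton fusion is still treated as one of the two competing explanations, and HL-LHC strategies to identify it have recently been designed~\cite{UJP}.

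The same coupling enters $e^+e^-\to\mu^+\mu^-$ through $t$-channel exchange. Ref.~\cite{ADT} used a LEP limit $Y_{e\mu}<0.8$ based on Ref.~\cite{Barman}, and Ref.~\cite{UJP} quotes $Y_{e\mu}\lesssim0.7$. Much smaller numbers result from rescaling a contact-interaction limit for one real scalar~\cite{DMZ,Deka}. Such a rescaling cannot decide the question, because a large coupling can reverse the sign of an SM helicity amplitude without changing the rate. Heeck, Sokhashvili and Thapa~\cite{HST} identified this second solution in the contact limit and brought in TRISTAN data to address it. We take that idea from their work.

In this letter, we keep the full propagators and prove a bound for an \emph{arbitrary} spectrum of neutral scalars and vectors above 125~GeV. The key fact is that each such boson interferes destructively with the SM at both colliders. The total interference is governed by the same positive combination of couplings as the LHC fusion rate, and we control the terms quadratic in the new amplitudes by inequalities. For the 2HDM, the resulting limit on $|Y_{e\mu}|^2$ is 35 times stronger than that of Ref.~\cite{ADT}. Our calculation is analytic and uses no event simulation.

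\section{Model Setup}

We consider real neutral scalars $\phi_k$ and vectors $X_k$, counting a complex field as two real ones. Their $e\mu$ couplings are
\begin{align}
-{\cal L}\supset{}&\sum_{J_k=0}\phi_k\left(y_{kL}\,\bar e_L\mu_R+y_{kR}\,\bar e_R\mu_L\right)\nonumber\\
&+\sum_{J_k=1}\frac{X_{k\rho}}{\sqrt2}\sum_{h=L,R}y_{kh}\,\bar e_h\gamma^\rho\mu_h+{\rm H.c.},
\label{eq:L}
\end{align}
with arbitrary complex $y_{kh}$. We make two assumptions. First, $m_k\ge m_0\equiv125$~GeV. Second, Eq.~\eqref{eq:L} is the only new tree-level contribution to $e^+e^-\to\mu^+\mu^-$; this is relaxed in Sec.~\ref{sec:heavy}. Couplings to taus, quarks or invisible states are unrestricted.

For either spin, we define the strength of a state by
\begin{equation}
\kappa_k\equiv|y_{kL}|^2+|y_{kR}|^2=16\pi(2J_k+1)\frac{\Gamma(k\to e^-\mu^+)}{m_k}.
\end{equation}
In the aligned 2HDM of Ref.~\cite{ADT}, the term $Y_{e\mu}\bar L_eH_2\mu_R$ gives $y_{HL}=Y_{e\mu}/\sqrt2$ and $y_{AL}=iY_{e\mu}/\sqrt2$. The muonium amplitude involves $\sum_k y_{kL}^2/m_k^2$ and vanishes for $m_H=m_A$. The strengths instead add up to $\kappa_H+\kappa_A=|Y_{e\mu}|^2$.

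The spin-averaged cross section for $e^\mp\mu^\pm\to k$ is $(\pi/4)\kappa_k\,\delta(\hat s-m_k^2)$ for a narrow state of either spin. The states at $m_X=146$~GeV therefore give
\begin{equation}
\sigma(pp\to X\to e\mu)=\sigma_0\sum_{m_k\simeq m_X}\!\kappa_k\,{\rm BR}_k\le\sigma_0\,\kappa_X .
\label{eq:LHC}
\end{equation}
Here $\kappa_X$ is their summed strength, ${\rm BR}_k$ is the $e\mu$ branching ratio, and $\sigma_0$ depends only on $m_X$ and the lepton luminosity. The final bound also holds for overlapping states that interfere, since the optical theorem fixes their integrated total cross section to be $(\pi/4)\kappa_X$.

In Ref.~\cite{ADT}, the $2\sigma$ range of the excess begins at $Y_{e\mu}=0.55$ with ${\rm BR}=0.7$. With that normalization, any fusion model needs
\begin{equation}
\kappa_X\ge0.55^2\times0.7=0.21 .
\label{eq:need}
\end{equation}

\section{Constraints}

\subsection{Muon-pair data}

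Let $z=(1-\cos\theta)/2$, where $\theta$ is the angle between the $e^-$ and the $\mu^-$, and let $n=s/(8\pi\alpha)$. All bosons of spin $J$ enter through one positive semidefinite $2\times2$ matrix,
\begin{equation}
(M_J)_{hh'}=n\sum_{J_k=J}\frac{y_{kh}\,y^*_{kh'}}{m_k^2+sz},\qquad T_J(z)\equiv\Tr M_J .
\label{eq:M}
\end{equation}
For massless leptons, the complete tree-level cross section is (see {\it Appendix A})
\begin{align}
\frac{d\sigma}{dz}=\frac{\pi\alpha^2}{s}\Big\{&z^2\,\Tr(b-M_0)^2+2|(M_1)_{LR}|^2\nonumber\\
&+(1-z)^2\sum_{h}\left[a_h-(M_1)_{hh}\right]^2\Big\}.
\label{eq:xs}
\end{align}
The SM amplitudes are $a_h=1+g_h^2\chi$ and $b=1+g_Lg_R\chi$, where
\begin{equation}
\chi=\frac{\sqrt2G_Fm_Z^2}{\pi\alpha}\,\frac{s}{s-m_Z^2},
\end{equation}
$g_R=\sin^2\theta_w=0.2315$, $g_L=g_R-1/2$, and $\alpha$ is the running coupling. As Table~\ref{tab:in} shows, $a_L$, $a_R$ and $b$ are positive at both colliders, so every interference term is negative.

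At $\sqrt s=57.77$~GeV, the VENUS experiment at TRISTAN reported the effective-Born values~\cite{VENUS}
\begin{equation}
\sigma=30.05\pm0.59~{\rm pb},\quad A_{\rm FB}=-0.350\pm0.017 .
\end{equation}
Eq.~\eqref{eq:xs} gives $\sigma^{\rm SM}=30.68$~pb, to which we assign a 0.5\% error. The LEP-II muon-pair combination, averaged over energies, gives~\cite{LEP}
\begin{align}
\sigma/\sigma^{\rm SM}&=0.9936\pm0.0141,\nonumber\\
A_{\rm FB}/A_{\rm FB}^{\rm SM}&=0.9925\pm0.0212 .
\end{align}
We evaluate these ratios at the representative energy of 196~GeV, and treat the errors on $\sigma$ and $A_{\rm FB}$ as Gaussian and uncorrelated. The two data sets are labeled 58 and 196.

Scalars act mainly in the backward hemisphere and vectors mainly in the forward one. We therefore use $\sigma_{F,B}=\sigma(1\pm A_{\rm FB})/2$ and define the deficits
\begin{equation}
D_{F,B}=N_{F,B}\left(1-\sigma_{F,B}/\sigma_{F,B}^{\rm SM}\right),
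\label{eq:D}
\end{equation}
with $N_F=a_L^2+a_R^2+2b^2/7$ and $N_B=2b^2+(a_L^2+a_R^2)/7$. From Table~\ref{tab:in}, their $2\sigma$ upper limits are
\begin{align}
D_F^{58}&<0.167,& D_B^{58}&<0.186,\nonumber\\
D_F^{196}&<0.176,& D_B^{196}&<0.070 .
\label{eq:data}
\end{align}
We also need one crude upper limit on a rate,
\begin{equation}
\sigma<1.1\,\sigma^{\rm SM}\quad\text{at }\sqrt s=207~{\rm GeV},
\label{eq:crude}
\end{equation}
where LEP agrees with the SM within a 3\% error~\cite{LEP}. By the union bound, Eqs.~\eqref{eq:data} and \eqref{eq:crude} hold jointly at more than 90\% CL.

\begin{table}[t]
\caption{SM amplitudes and measured hemisphere rates.}
\label{tab:in}
\begin{ruledtabular}
\begin{tabular}{lcc}
$\sqrt s$ & 57.77 GeV & 196 GeV\\ \hline
$1/\alpha$ & 129.6 & 127.9\\
$n$ [TeV$^2$] & 0.01721 & 0.1955\\
$a_L,\ a_R$ & 0.727,\ 0.797 & 1.514,\ 1.382\\
$b$ & 1.236 & 0.557\\
$A_{\rm FB}^{\rm SM}$ & $-0.336$ & 0.557\\
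$N_F,\ N_B$ & 1.599,\ 3.220 & 4.290,\ 1.221\\ \hline
$\sigma_F/\sigma_F^{\rm SM}$ & $0.960\pm0.032$ & $0.991\pm0.016$\\
$\sigma_B/\sigma_B^{\rm SM}$ & $0.990\pm0.024$ & $1.003\pm0.030$\\
$D_F$ & $0.065\pm0.051$ & $0.039\pm0.068$\\
$D_B$ & $0.034\pm0.076$ & $-0.004\pm0.037$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Two-Higgs-doublet model}

For $m_H=m_A=146$~GeV and $\kappa=|Y_{e\mu}|^2$, integrating Eq.~\eqref{eq:xs} gives
\begin{align}
D_B^{58}&=1.773\,\kappa-0.515\,\kappa^2,\nonumber\\
D_B^{196}&=4.218\,\kappa-14.50\,\kappa^2 .
\label{eq:2hdm}
\end{align}
The same expressions apply to $Y_{\mu e}$. Table~\ref{tab:2hdm} lists the predicted rates. At $Y_{e\mu}=0.71$, the benchmark of Ref.~\cite{ADT}, LEP would have seen more than twice the SM number of backward muons.

The LEP deficit has a second zero at $|Y_{e\mu}|=0.54$, where scalar exchange reverses the sign of one amplitude $b$. At TRISTAN, $b$ is twice as large and the new amplitude is five times smaller. The same coupling then lowers the backward rate by 15\%, in conflict with VENUS at $5.8\sigma$.\footnote{For a single real scalar, $Y_{e\mu}=0.8$ means $\kappa=0.32$, just above the second zero. This suggests that the earlier LEP limit marks the outer edge of the sign-reversed solution for one state.}

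No gap is left between the two experiments. For $0.06\le\kappa\le0.23$, the LEP pull exceeds $5\sigma$. For $0.23\le\kappa\le0.26$, the VENUS and LEP pulls exceed $4.5\sigma$ and $3.2\sigma$, respectively. For $0.26\le\kappa\le3$, the VENUS pull exceeds $5\sigma$, and larger values are grossly excluded by LEP. These two measurements thus give $\chi^2>25$ for every $|Y_{e\mu}|\ge0.25$, against $\chi^2=0.2$ for the SM.

\begin{table}[t]
\caption{Backward muon-pair rate $\sigma_B/\sigma_B^{\rm SM}$ in the 2HDM with $m_H=m_A=146$~GeV.}
\label{tab:2hdm}
\begin{ruledtabular}
\begin{tabular}{lcc}
$|Y_{e\mu}|$ & 57.77 GeV & 196 GeV\\ \hline
0.30 & 0.95 & 0.79\\
0.46 & 0.89 & 0.80\\
0.55 & 0.85 & 1.04\\
0.65 & 0.80 & 1.66\\
0.71 & 0.76 & 2.28\\
0.81 & 0.71 & 3.85\\ \hline
Measured & $0.990\pm0.024$ & $1.003\pm0.030$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{General boson sector}

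A larger model has more ways to hide. Heavy scalars can help to reverse an amplitude. Couplings of both chiralities add positive terms that can refill a deficit, and an excess from one spin can offset a deficit from the other. In {\it Appendix B}, we show that none of this succeeds. Every spectrum that satisfies our two assumptions and Eqs.~\eqref{eq:data} and \eqref{eq:crude} obeys both
\begin{align}
\sum_{J_k=0}\frac{\kappa_k}{m_k^2+(176~{\rm GeV})^2}&<0.35~{\rm TeV}^{-2},\label{eq:sum0}\\
\sum_{J_k=1}\frac{\kappa_k}{m_k^2+(87~{\rm GeV})^2}&<0.35~{\rm TeV}^{-2}.\label{eq:sum1}
\end{align}
These sum rules are our main result. All terms are positive, so additional states only tighten the limit at 146~GeV:
\begin{equation}
\kappa_X<0.0183\ \ (J=0),\qquad\kappa_X<0.010\ \ (J=1).
\label{eq:kX}
\end{equation}
For the degenerate 2HDM, this means
\begin{equation}
\sqrt{|Y_{e\mu}|^2+|Y_{\mu e}|^2}<0.14 .
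\end{equation}
The leptophilic benchmark of Ref.~\cite{UJP} has $\kappa_H=\kappa_A=0.245$ and $m_A=600$~GeV. It exceeds Eq.~\eqref{eq:sum0} by a factor of 15.

\subsection{Cancellation by heavy new physics}
\label{sec:heavy}

One could try to rescue the 2HDM with heavy particles of a different kind, such as a flavor-diagonal $Z'$. We therefore add arbitrary operators $(\bar e_h\gamma^\rho e_h)(\bar\mu_{h'}\gamma_\rho\mu_{h'})$. They shift the four SM amplitudes by $n\,c_{hh'}$, with energy-independent $c_{hh'}$ of either sign. Consider
\begin{equation}
Q\equiv\frac{s}{\pi\alpha^2}\,\frac{7\sigma_B-\sigma_F}{2},
\end{equation}
whose measured values are $Q^{58}=3.029\pm0.077$ and $Q^{196}=0.630\pm0.039$. Terms proportional to $(1-z)^2$ drop out of $Q$, which removes $c_{LL}$ and $c_{RR}$. What remains is
\begin{align}
Q&=|\vec v\,|^2+\langle T_0^2\rangle-\langle T_0\rangle^2,\nonumber\\
\vec v&=\left(b+nc_{LR}-\langle T_0\rangle,\ b+nc_{RL}\right),
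\end{align}
where $\langle f\rangle=\frac12\big(7\int_{1/2}^1-\int_0^{1/2}\big)z^2f\,dz$ and $\langle1\rangle=1$.

The integrals in {\it Appendix A} give $\langle T_0\rangle=0.716\,\kappa$ at TRISTAN and $3.750\,\kappa$ at LEP. The term $\langle T_0^2\rangle-\langle T_0\rangle^2$ is negligible at TRISTAN ($10^{-4}\kappa^2$) and positive at LEP ($0.09\,\kappa^2$). With $r\equiv n^{196}/n^{58}=11.36$, the contact terms cancel in
\begin{equation}
\vec v^{\,58}-\vec v^{\,196}/r=(1.187-0.386\,\kappa,\ 1.187).
\end{equation}
By the triangle inequality, the length of this vector is at least $\sqrt{Q^{58}}-\sqrt{Q^{196}}/r$. This exceeds 1.621 when both measurements are within $2\sigma$. Hence
\begin{equation}
|Y_{e\mu}|<0.46\quad\text{for any }c_{hh'},
\label{eq:tuned}
\end{equation}
apart from a branch $\kappa>5.9$, whose width of at least 17~GeV does not describe a narrow resonance. A contact term grows faster with energy than 146~GeV exchange, so it cannot cancel that exchange at both colliders. The window of Ref.~\cite{ADT} therefore stays closed. Eq.~\eqref{eq:need} could be met only at its edge, with ${\rm BR}\simeq1$ and tuned $c_{hh'}$, and we do not claim to exclude that corner.

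\section{Confronting the CMS excess}

Eq.~\eqref{eq:kX} falls short of Eq.~\eqref{eq:need} by more than a factor of 11 for spin 0, and by a factor of 21 for spin 1. To express this as a cross section, we infer $\sigma_0$ from published results. Equating Eq.~\eqref{eq:need} to the lower $2\sigma$ edge of the excess, 1.63~fb, gives $\sigma_0\simeq7.7$~fb. A more generous choice is to suppose that the benchmark of Ref.~\cite{UJP}, with $\kappa_H\,{\rm BR}=0.185$, yields the full 3.89~fb. This gives $\sigma_0\simeq21$~fb. For the first (second) choice, Eq.~\eqref{eq:LHC} implies
\begin{equation}
\sigma(pp\to X\to e\mu)\lesssim
\begin{cases}0.14~(0.39)~{\rm fb},&J=0,\\ 0.08~(0.21)~{\rm fb},&J=1.\end{cases}
\end{equation}
Lepton fusion thus accounts for at most 4\% (10\%) of the central value. The roughly 40\% scale uncertainty of the fusion rate~\cite{ADT} cannot bridge this gap. Extra decay modes, which are used to weaken the slepton and multilepton limits~\cite{ADT,UJP}, only reduce the signal further.

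\section{Muon Anomalous Magnetic Moment}

With only $Y_{e\mu}$ nonzero, the one-loop contribution of the charged Higgs boson to $(g-2)_\mu$ is negative, and that of each neutral scalar is $m_\mu^2\kappa_k/(48\pi^2m_k^2)$~\cite{ADT}. For $m_H=m_A=146$~GeV, Eq.~\eqref{eq:kX} then gives
\begin{equation}
\Delta a_\mu<2.1\times10^{-11}.
\end{equation}
This coupling cannot produce a shift of order $10^{-9}$, as considered in Ref.~\cite{ADT}. Its effect is also far below the error of the current comparison, $\Delta a_\mu=(38\pm63)\times10^{-11}$~\cite{WP25}.

\section{Discussion and Conclusion}

We have worked in the effective-Born approximation, taking photon radiation to cancel in the LEP ratios to the SM. The limit depends little on our treatment of the data. Evaluating the LEP ratios at 183 or 207~GeV changes the scalar limit in Eq.~\eqref{eq:kX} to 0.021 or 0.017. Replacing all measured central values by their SM expectations changes it to 0.019.

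VENUS measured the range $|\cos\theta|\le0.75$ and extrapolated with the SM angular form. The new terms have that form, with two exceptions. The propagator varies by about 7\% across a hemisphere for $m=146$~GeV. The isotropic term in Eq.~\eqref{eq:xs} would be overestimated by about 12\%, which does not affect the outcome of {\it Appendix B}.

The narrowest step in the general argument is the removal of the sign-reversed solution when it is produced by very heavy scalars. VENUS disfavors this case at $2.4\sigma$. The conflict grows to $4.1\sigma$ if the spectrum also contains a 146~GeV scalar that satisfies Eq.~\eqref{eq:need}. Data from the other TRISTAN experiments and the $Z$ line shape could sharpen this step.

For a single real scalar with a parity-conserving coupling, muonium conversion and $(g-2)_e$ can be more restrictive than our bound~\cite{Deka}. Those amplitudes involve $y_{kh}^2$ or products of opposite chiralities, which can cancel or vanish. The sum rules remain in force when they do. They do not cover spins above one, additional $e\mu$-coupled states below 125~GeV, or other light mediators of $e^+e^-\to\mu^+\mu^-$.

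In conclusion, LEP and TRISTAN data exclude the leptophilic 2HDM explanation of the CMS excess, together with all its extensions by further bosons of the form~\eqref{eq:L} above 125~GeV. If the excess is confirmed, a resonance in this class must be produced by some mechanism other than $e\mu$ fusion.

\appendix

\section{Helicity amplitudes}

Photon and $Z$ exchange give the structure $(\bar e_h\gamma^\rho e_h)(\bar\mu_{h'}\gamma_\rho\mu_{h'})$ a coefficient $a_h/(2n)$ for $h=h'$ and $b/(2n)$ for $h\ne h'$. In the same sign convention, $t$-channel exchange of a scalar or a vector gives, respectively,
\begin{align}
&+\sum_{h,h'}\frac{y_{kh}y_{kh'}^*}{m_k^2-t}\,(\bar e_h\mu_{\bar h})(\bar\mu_{\bar h'}e_{h'}),\\
&-\sum_{h,h'}\frac{y_{kh}y_{kh'}^*}{2(m_k^2-t)}\,(\bar e_h\gamma^\rho\mu_h)(\bar\mu_{h'}\gamma_\rho e_{h'}),
\end{align}
where $t=-sz$ and $\bar h$ is the chirality opposite to $h$. The longitudinal part of the vector propagator is suppressed by $m_\mu^2/m_k^2$.

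For $h=h'$, we use the Fierz identities
\begin{align}
(\bar e_h\mu_{\bar h})(\bar\mu_{\bar h}e_h)&=-\tfrac12(\bar e_h\gamma^\rho e_h)(\bar\mu_{\bar h}\gamma_\rho\mu_{\bar h}),\nonumber\\
(\bar e_h\gamma^\rho\mu_h)(\bar\mu_h\gamma_\rho e_h)&=(\bar e_h\gamma^\rho e_h)(\bar\mu_h\gamma_\rho\mu_h).
\end{align}
They give $b\to b-(M_0)_{hh}$ and $a_h\to a_h-(M_1)_{hh}$. The corresponding spinor factors have moduli $2sz$ and $2s(1-z)$.

For $h\ne h'$, the terms describe four further helicity configurations. These are distinct from each other and absent in the SM. Their spinor factors have moduli $sz$ for scalars and $2s$ for vectors. In units of $8\pi\alpha$, the eight amplitudes therefore have moduli
\begin{gather}
z\,|b-(M_0)_{hh}|,\qquad(1-z)\,|a_h-(M_1)_{hh}|,\nonumber\\
z\,|(M_0)_{h\bar h}|,\qquad|(M_1)_{h\bar h}|,
\end{gather}
with $h=L,R$. Inserting them into $d\sigma/dz=\sum|{\cal M}|^2/(64\pi s)$ gives Eq.~\eqref{eq:xs}.

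In the degenerate 2HDM, $M_0={\rm diag}(T_0,0)$ with $T_0=\tau/(1+xz)$, $\tau=n\kappa/m_X^2$ and $x=s/m_X^2$. In each hemisphere,
\begin{equation}
D=\frac{24}{7}\left(2b\,\tau I_1-\tau^2I_2\right),\quad I_p=\int\frac{z^2\,dz}{(1+xz)^p}.
\end{equation}
With $\xi=xz$, the primitives are
\begin{align}
x^3I_1&=\xi^2/2-\xi+\ln(1+\xi),\nonumber\\
x^3I_2&=\xi+\xi/(1+\xi)-2\ln(1+\xi).
\end{align}
At TRISTAN, $\tau=0.807\,\kappa$, and $(I_1,I_2)$ equals $(0.25917,0.23037)$ backward and $(0.03936,0.03719)$ forward. At LEP, $\tau=9.171\,\kappa$, and the values are $(0.12042,0.05028)$ and $(0.02517,0.01541)$. This yields Eq.~\eqref{eq:2hdm}.

\section{Derivation of the sum rules}

\subsection{Hemisphere inequalities}

By Eqs.~\eqref{eq:xs} and \eqref{eq:D}, each deficit is $\frac{24}{7}\int(d_0+d_1)\,dz$ over its hemisphere. With $w=(1-z)^2$,
\begin{align}
d_0&=z^2\left(2b\,T_0-\Tr M_0^2\right),\\
d_1&=w\sum_h\left[2a_h(M_1)_{hh}-(M_1)_{hh}^2\right]-2|(M_1)_{LR}|^2.\nonumber
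\end{align}
We denote the two contributions by $D_{F,J}$ and $D_{B,J}$, with $J=0,1$.

Positivity of $M_0$ gives $\Tr M_0^2\le T_0^2$. Positivity of $M_1$ gives $|(M_1)_{LR}|^2\le p\le T_1^2/4$, where $p=(M_1)_{LL}(M_1)_{RR}$. The quadratic part of $-d_1$ is therefore at most $w(T_1^2-2p)+2p\le(1+w)T_1^2/2$. With $a=\min(a_L,a_R)$,
\begin{align}
d_0&\ge z^2\,T_0\,(2b-T_0),\nonumber\\
d_1&\ge2a\,w\,T_1-\tfrac12(1+w)\,T_1^2 .
\label{eq:point}
\end{align}

Each $T_J(z)$ is nonnegative, nonincreasing and convex. In the backward hemisphere $T_0\le T_0(\frac12)$, and the weight $z^2$ has integral $7/24$ and mean $z_B=45/56$. Jensen's inequality then gives
\begin{equation}
D_{B,0}\ge\left[2b-T_0(\tfrac12)\right]T_0(z_B),
\label{eq:B0}
\end{equation}
provided the bracket is nonnegative.

For vectors, we use $T_1^2\le T_1(0)\,T_1$. Both $T_1$ and $w/(1+w)$ are nonincreasing. Chebyshev's integral inequality with the measure $(1+w)\,dz$ therefore gives
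\begin{equation}
\int(1+w)\,T_1\,dz\le\frac{\int(1+w)\,dz}{\int w\,dz}\int w\,T_1\,dz .
\end{equation}
The prefactor is $19/7$ forward and 13 backward. In the forward hemisphere, $w$ has integral $7/24$ and mean $z_F=11/56$. Hence
\begin{equation}
D_{F,1}\ge\left[2a-\tfrac{19}{14}T_1(0)\right]T_1(z_F),
\label{eq:F1}
\end{equation}
again provided the bracket is nonnegative. The same estimates fix the signs of the other two contributions:
\begin{align}
D_{F,0}&\ge0\quad\text{if}\quad T_0(0)\le2b,\label{eq:F0}\\
D_{B,1}&\ge0\quad\text{if}\quad T_1(0)\le4a/13.\label{eq:B1}
\end{align}

To compare different angles and energies, write $T_J(z)=nK_J(sz)$ with $K_J(q)=\sum_{J_k=J}\kappa_k/(m_k^2+q)$. For $0\le q\le q'$ and $m_k\ge m_0$, a term-by-term comparison gives
\begin{equation}
K_J(q')\le K_J(q)\le\frac{m_0^2+q'}{m_0^2+q}\,K_J(q').
\label{eq:move}
\end{equation}

\subsection{Application to the data}

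{\it Step 1: a first bound from LEP.} At 207~GeV, $n=0.2181$~TeV$^2$ and $(a_L,a_R,b)=(1.500,1.371,0.569)$, so $\Sigma\equiv a_L^2+a_R^2+2b^2=4.777$. All terms in Eq.~\eqref{eq:xs} are nonnegative, and $\Tr(b-M_0)^2\ge(T_0-2b)^2/2$. Eq.~\eqref{eq:crude} thus implies
\begin{equation}
\int_0^13z^2\,(T_0-2b)^2\,dz<2.2\,\Sigma .
\end{equation}
The weight $3z^2$ is normalized and has mean $3/4$. The Cauchy-Schwarz and Jensen inequalities give $T_0(\frac34)<2b+\sqrt{2.2\Sigma}<4.39$. The weight $3w$ gives in the same way $T_1(\frac14)<a_L+a_R+\sqrt{2.2\Sigma}<6.12$. By Eq.~\eqref{eq:move},
\begin{equation}
T_0^{58}(0)<1.06,\qquad T_1^{58}(0)<0.82 .
\label{eq:prior}
\end{equation}

{\it Step 2: the forward rate at TRISTAN.} By Eq.~\eqref{eq:prior}, Eqs.~\eqref{eq:F1} and \eqref{eq:F0} apply. Put $u=T_1^{58}(0)$. Eq.~\eqref{eq:move} gives $T_1(z_F)\ge0.959\,u$, so
\begin{equation}
0.959\,u\,(1.453-1.357\,u)<0.167 .
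\end{equation}
Thus $u<0.138$ or $u>0.93$, and Eq.~\eqref{eq:prior} removes the second branch.\footnote{Increasing the isotropic term by 12\%, to allow for the VENUS extrapolation, replaces $19/14$ by 1.46. The roots become 0.14 and 0.85, and the second branch is still removed.}

{\it Step 3: the backward rate at TRISTAN.} Since $u<4a/13=0.22$, Eq.~\eqref{eq:B1} applies. Put $\beta=T_0^{58}(z_B)$. Eq.~\eqref{eq:move} gives $T_0(\frac12)\le1.059\,\beta$, so Eq.~\eqref{eq:B0} requires
\begin{equation}
\beta\,(2.472-1.059\,\beta)\le D_B^{58}<0.186 .
\label{eq:beta}
\end{equation}
As $\beta<1.06$, it follows that $\beta<0.078$. Using Eq.~\eqref{eq:move} and $r=11.36$, we carry these results back to LEP:
\begin{align}
T_1^{196}(0)&=r\,u<1.57,\nonumber\\
T_0^{196}(0)&\le1.172\,r\beta<1.04,\nonumber\\
T_0^{196}(\tfrac12)&\le r\beta<0.89 .
\label{eq:back}
\end{align}

{\it Step 4: the forward rate at LEP.} Since $1.04<2b=1.114$, Eq.~\eqref{eq:F0} applies. Put $U=T_1^{196}(0)$, for which $T_1(z_F)\ge0.674\,U$. Eq.~\eqref{eq:F1} requires
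\begin{equation}
0.674\,U\,(2.764-1.357\,U)<0.176 .
\end{equation}
Thus $U<0.10$ or $U>1.93$, and Eq.~\eqref{eq:back} removes the second branch. Inserting $U<0.10$ into Eq.~\eqref{eq:F1} gives $T_1^{196}(z_F)<0.067$. Dividing by $n$ proves Eq.~\eqref{eq:sum1}, since $sz_F=(87~{\rm GeV})^2$.

{\it Step 5: the backward rate at LEP.} Since $U<4a/13=0.43$, Eq.~\eqref{eq:B1} applies. Put $W=T_0^{196}(\frac12)$, for which $T_0(z_B)\ge0.749\,W$. Eq.~\eqref{eq:B0} requires
\begin{equation}
0.749\,W\,(1.114-W)<0.070 .
\end{equation}
Thus $W<0.092$ or $W>1.02$. The second branch is the sign-reversed solution, and Eq.~\eqref{eq:back} removes it. Inserting $W<0.092$ into Eq.~\eqref{eq:B0} gives $T_0^{196}(z_B)<0.0685$. Dividing by $n$ proves Eq.~\eqref{eq:sum0}, since $sz_B=(176~{\rm GeV})^2$.

Finally, we quantify the margin in Step 5. Every scalar contributes a nonnegative amount to $\beta-W/r$, and those at 146~GeV contribute $0.29\,\kappa_X$. The branch $W>1.02$ would therefore need $\beta>0.090+0.29\,\kappa_X$. The left side of Eq.~\eqref{eq:beta} would then be at least 0.214 for $\kappa_X=0$ and 0.35 for $\kappa_X=0.21$. These values lie $2.4\sigma$ and $4.1\sigma$ above the VENUS measurement.

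\end{document}
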